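\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Tent Functions and Interpolatory Estimates\\
between Riesz Transforms and Haar Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{The main Result}

This paper gives a short proof of the inequality of J.~Lee, P.~F.~X.~M\"uller
and S.~M\"uller \cite{LMM} that bounds a directional Haar projection of a
function by a weighted geometric mean of its norm and the norm of one of its
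Riesz transforms; see Theorem~\ref{main}. We obtain it in every dimension, for
all $1<p<\infty$, and with the sharp exponents.

The idea is to expand one factor of each Haar function into piecewise linear
tents. After this expansion every operator that occurs is governed by a Haar
series in a single real variable. The only results we quote are the dyadic
square function inequality and the $L^p$ boundedness of the Riesz transforms.

\subsection{Interpolatory Estimates}

We fix the notation, which follows \cite{LMM}, and then state the theorem.
For a dyadic interval $I=[k2^j,(k+1)2^j)$, $j,k\in\bZ$, the Haar function
$h_I$ equals $1$ on the left half of $I$, equals $-1$ on the right half, and
vanishes elsewhere. Put $h_I^1=h_I$ and $h_I^0=1_I$. Write $\cS$ for the family
of dyadic cubes in $\bR^n$, and let $\cA=\{0,1\}^n\setminus\{0\}$. For
$Q=I_1\times\dots\times I_n\in\cS$ and $\ve\in\cA$ set
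\[
h_Q^{(\ve)}=h_{I_1}^{\ve_1}\otimes\dots\otimes h_{I_n}^{\ve_n}.
\]
With $\la f,g\ra=\int fg$, the Haar projection in the direction $\ve$ is
\[
P^{(\ve)}u=\sum_{Q\in\cS}\la u,h_Q^{(\ve)}\ra\,h_Q^{(\ve)}|Q|^{-1}.
\]
The Riesz transform $R_i$ is the Fourier multiplier with symbol
$-\sqrt{-1}\,\xi_i/|\xi|$. Throughout the paper
\[
1<p<\infty,\qquad \frac1p+\frac1q=1,\qquad
\theta=\min\Big\{\frac12,\frac1q\Big\},
\]
and $c,C$ denote positive constants that depend only on $p$ and $n$.

\begin{theor}[\cite{LMM}]\label{main}
Let $1\le i_0\le n$ and let $\ve\in\cA$ satisfy $\ve_{i_0}=1$. Then for every
$u\in L^p(\bR^n)$,
\begin{equation}\label{eq:main}
\|P^{(\ve)}u\|_p\le C\,\|u\|_p^{1-\theta}\,\|R_{i_0}u\|_p^{\theta}.
\end{equation}
The pair of exponents is thus $(1/2,1/2)$ for $p\ge2$ and $(1/p,1/q)$ for
$p\le2$.
\end{theor}

For $n\ge2$ the exponent $\theta$ cannot be increased. This too was shown in
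\cite{LMM}, and we include a short proof in Section~\ref{sharp}. The constant
has to depend on the dimension: for $\ve=(1,\dots,1)$ and
$u=h^{(\ve)}_{[0,1)^n}$ we have $\|P^{(\ve)}u\|_2=\|u\|_2=1$, while
$\|R_{i_0}u\|_2^2=1/n$ by symmetry.

\paragraph{A consequence of Theorem~\ref{main}.}
Let $e_j\in\cA$ be the $j$-th unit vector. Every other $\ve\in\cA$ has an
entry $1$ in some position $i\ne j$. Summing \eqref{eq:main} over these $\ve$
gives
\begin{equation}\label{eq:cons}
\|u-P^{(e_j)}u\|_p\le C\,\|u\|_p^{1-\theta}
\Big(\sum_{i\ne j}\|R_iu\|_p\Big)^{\theta}.
\end{equation}

\subsection{Compensated compactness and the earlier proofs}

\paragraph{The origin of the problem.}
L.~Tartar \cite{Ta} conjectured that integrals of separately convex functions
are weakly lower semi-continuous along sequences of vector fields whose
off-diagonal partial derivatives are precompact in $W^{-1,p}$. The conjecture
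is deduced from \eqref{eq:cons} in \cite[Section~1.2]{LMM}, following the
method of S.~M\"uller \cite{Mu}. That deduction needs only the statement of
Theorem~\ref{main}, and we do not repeat it. A further application, to upper
triangular matrices, is given in \cite{HKL}.

\paragraph{Earlier proofs.}
S.~M\"uller \cite{Mu} proved the case $p=n=2$ by almost orthogonality. The
proof of the general case in \cite{LMM} begins with a smooth Littlewood--Paley
decomposition of $P^{(\ve)}$ and expands the pieces once more, in wavelets.
The resulting operators are compared with rearrangements of the Haar system and
with projections onto ring domains. These are estimated on $H^1$, $L^2$ and
BMO, and the proof ends with interpolation.

R.~Lechner \cite{Le} replaced the wavelet expansion by Figiel's martingale
decomposition and extended the theorem to functions with values in a UMD space.
His proof keeps the mollified operators and the ring domains, and it uses
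Figiel's shift operators and Stein's martingale inequality. P.~F.~X.~M\"uller
and S.~M\"uller \cite{MM} adapted the method of \cite{Mu,LMM} to H\"older
continuous wavelets. Here we consider only scalar functions and the Haar system.

\paragraph{The present approach.}
We owe to \cite{Mu,LMM} the plan of writing the projection as a series, of
estimating each term in two ways, and of balancing the two bounds. From the same
papers come the use of $\sum R_i^2=-\mathrm{Id}$, the integration of the Haar
function in the variable $x_{i_0}$, and the insight that the gain is produced by
the small measure of a neighbourhood of its jumps. The simplification has three
parts.
\begin{enumerate}
\item We resolve the jumps in one variable only, using the tents of the
Faber--Schauder system \cite{Fa} in place of convolutions. Each piece of
$h_Q^{(\ve)}$ stays inside $Q$, and no scale larger than $Q$ appears.
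\item The derivative of a tent is a multiple of a Haar function. Passing from
one Riesz transform to another therefore just exchanges a tent factor with a
Haar factor. An exact Haar factor is present both before and after the
exchange, so no second expansion is needed.
\item What remains is an inequality for sums of indicator functions,
Proposition~\ref{thin}. We prove it by weighting each term with a power of a
partial sum. This is a classical device of martingale theory, for which see
A.~Garsia \cite{Ga}.
\end{enumerate}

\section{Multiscale Analysis by Tent Functions}\label{multi}

In this section we decompose the projection, state the bounds for its pieces
as Theorem~\ref{pieces}, and derive Theorem~\ref{main} from them. The standard
facts that we use are listed in Section~\ref{tools}.

Assume for now that $n\ge2$ and $\ve_1=1$, and abbreviate $h_Q=h_Q^{(\ve)}$.
Write $x=(x_1,x_2,x')$ and $Q=I\times J\times Q'$, so that
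\[
h_Q=h_I\otimes h_J^{\ve_2}\otimes\gamma_Q,\qquad |\gamma_Q|=1_{Q'} .
\]
If $n=2$, then $x'$, $Q'$ and $\gamma_Q$ are to be omitted.

\paragraph{The tent expansion.}
The tent of height one over a dyadic interval $K$ is
\[
\Lambda_K(t)=\frac{2}{|K|}\int_{-\infty}^t h_K(s)\,ds .
\]
Let $L$ be one of the two halves of $J$. The trapezoids
\[
\tau_\ell(t)=\min\big\{1,\ 2^\ell\dist(t,\bR\setminus L)/|L|\big\},
\qquad \ell\ge1,
\]
increase to $1_L$ almost everywhere. We have $\tau_1=\Lambda_L$, and for
$\ell\ge2$
\[
\tau_\ell-\tau_{\ell-1}=\tfrac12(\Lambda_K+\Lambda_{K'}),
\]
where $K,K'$ are the first and the last dyadic subinterval of $L$ of length
$2^{-\ell}|J|$. Since $h_J^{\ve_2}$ is constant, equal to $\pm1$, on each half
of $J$, it follows that
\begin{equation}\label{eq:tent}
h_J^{\ve_2}=\sum_{\ell=1}^\infty\ \sum_{K\in\cU_\ell(J)}c_{J,K}\Lambda_K
\quad\text{a.e.},\qquad |c_{J,K}|\le1 .
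\end{equation}
Here $\cU_\ell(J)$ consists of at most four disjoint dyadic subintervals of $J$
of length $2^{-\ell}|J|$. The partial sums over $\ell$ are bounded in modulus
by $1_J$.

\paragraph{Exchanging tents and Haar functions.}
Define
\begin{equation}\label{eq:def}
\begin{aligned}
\vp_{Q,\ell}&=\sum_{K\in\cU_\ell(J)}c_{J,K}\;h_I\otimes\Lambda_K\otimes\gamma_Q,\\
\psi_{Q,\ell}&=\sum_{K\in\cU_\ell(J)}c_{J,K}\;\Lambda_I\otimes h_K\otimes\gamma_Q .
\end{aligned}
\end{equation}
By \eqref{eq:tent} and dominated convergence,
$h_Q=\sum_{\ell\ge1}\vp_{Q,\ell}$ in $L^q$. Since $\Lambda_K'=2h_K/|K|$,
$\Lambda_I'=2h_I/|I|$ and $|I|=2^\ell|K|$, we have
$\partial_2\vp_{Q,\ell}=2^\ell\partial_1\psi_{Q,\ell}$ as distributions.
Take Fourier transforms and divide by $|\xi|$. The result is
\begin{equation}\label{eq:swap}
R_2\vp_{Q,\ell}=2^\ell R_1\psi_{Q,\ell}.
\end{equation}

Fix a finite family $\cB\subset\cS$ and put
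\[
P_\cB f=\sum_{Q\in\cB}\la f,h_Q\ra\frac{h_Q}{|Q|},\quad
T_\ell f=\sum_{Q\in\cB}\la f,\vp_{Q,\ell}\ra\frac{h_Q}{|Q|},\quad
U_\ell f=\sum_{Q\in\cB}\la f,\psi_{Q,\ell}\ra\frac{h_Q}{|Q|}.
\]
The expansion of $h_Q$, the identity \eqref{eq:swap} and the antisymmetry of
the Riesz transforms show that, on all of $L^p$,
\begin{equation}\label{eq:ops}
P_\cB=\sum_{\ell=1}^\infty T_\ell
\qquad\text{and}\qquad
T_\ell R_2=2^\ell\,U_\ell R_1 .
\end{equation}
The following theorem is proved in Section~\ref{proofpieces}.

\begin{theor}\label{pieces}
For every finite $\cB\subset\cS$, every $\ell\ge1$ and every $f\in L^p(\bR^n)$,
\[
\|T_\ell f\|_p+\|U_\ell f\|_p\le C\,2^{-\theta\ell}\|f\|_p .
\]
\end{theor}

\paragraph{Proof of Theorem~\ref{main}.}
For $\alpha,\beta\ge0$ we have
\begin{equation}\label{eq:geo}
\sum_{\ell\in\bZ}2^{-\theta\ell}\min\{\alpha,2^\ell\beta\}
\le C\,\alpha^{1-\theta}\beta^\theta .
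\end{equation}
This is trivial if $\alpha\beta=0$. Otherwise split the sum at
$2^\ell=\alpha/\beta$ into two geometric series.

In the setting above, \eqref{eq:ops} and Theorem~\ref{pieces} give, for
$v\in L^p$,
\[
\|P_\cB R_2v\|_p\le\sum_{\ell\ge1}\|T_\ell R_2v\|_p
\le C\sum_{\ell\ge1}2^{-\theta\ell}
\min\big\{\|R_2v\|_p,\ 2^\ell\|R_1v\|_p\big\}.
\]
Apply \eqref{eq:geo} and let $\cB$ increase to $\cS$. After a permutation of
the coordinates we obtain, whenever $\ve_{i_0}=1$ and $i\ne i_0$,
\begin{equation}\label{eq:two}
\|P^{(\ve)}R_iv\|_p\le C\,\|R_iv\|_p^{1-\theta}\|R_{i_0}v\|_p^\theta .
\end{equation}
For $i=i_0$, which is the only case when $n=1$, the inequality \eqref{eq:two}
holds because $P^{(\ve)}$ is bounded on $L^p$.

Now write $u=-\sum_iR_i(R_iu)$ and use \eqref{eq:two} with $v=R_iu$. The Riesz
transforms commute and are bounded, so
\[
\|P^{(\ve)}u\|_p
\le C\sum_{i=1}^n\|R_i^2u\|_p^{1-\theta}\|R_iR_{i_0}u\|_p^\theta
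\le C\,\|u\|_p^{1-\theta}\|R_{i_0}u\|_p^\theta .
\]
This is \eqref{eq:main}. \qed

\section{Two classical Tools}\label{tools}

\paragraph{The dyadic square function.}
For $f\in L^r(\bR^n)$, $1<r<\infty$, let
\[
\bS(f)=\Big(\sum_{\ve\in\cA}\sum_{Q\in\cS}
|\la f,h_Q^{(\ve)}\ra|^2\,|Q|^{-2}\,1_Q\Big)^{1/2}.
\]
The inequality of R.~Paley \cite{Pa} and D.~Burkholder \cite{Bu} states that
\begin{equation}\label{eq:paley}
C_{r,n}^{-1}\|f\|_r\le\|\bS(f)\|_r\le C_{r,n}\|f\|_r .
\end{equation}
We use it both on $\bR^n$ and on the line. Together with dominated convergence
it shows that the series defining $P^{(\ve)}f$ converges unconditionally in
$L^r$, and that $P^{(\ve)}$ is bounded on $L^r$.

\paragraph{The Riesz transforms.}
Each $R_i$ is bounded on $L^r(\bR^n)$ for $1<r<\infty$; see E.~M.~Stein
\cite[Chapters II and III]{St}. The identities
\[
R_iR_k=R_kR_i,\qquad \sum_{i=1}^nR_i^2=-\mathrm{Id},\qquad
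\la R_if,g\ra=-\la f,R_ig\ra
\]
can be read off from the symbols on $L^2$. By density the first two hold on
$L^p$, and the third holds for $f\in L^p$ and $g\in L^q$.

\section{A Basic Dyadic Operation}

We determine how much a square function shrinks when each cube is replaced by a
small part of it. The shape of these parts plays no role. This is the one place
in the proof where the ranges $p\le2$ and $p\ge2$ differ.

\begin{prop}\label{thin}
Let $\cB\subset\cS$ be finite and $\delta>0$. For $Q\in\cB$ let $a_Q$ be a
scalar and let $A(Q)\subseteq Q$ be measurable with $|A(Q)|\le\delta|Q|$. Then
\[
\Big\|\Big(\sum_{Q\in\cB}|a_Q|^21_{A(Q)}\Big)^{1/2}\Big\|_q
\le C\,\delta^{\theta}\,
\Big\|\Big(\sum_{Q\in\cB}|a_Q|^21_Q\Big)^{1/2}\Big\|_q .
\]
\end{prop}

\begin{proof}
Put $s=q/2$ and $b_Q=|a_Q|^2$, and discard the cubes with $b_Q=0$. Let $y_Q$ be
the sum of $b_{\tilde Q}$ over all $\tilde Q\in\cB$ with $\tilde Q\supseteq Q$.
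Define
\begin{align*}
X&=\sum b_Q1_{A(Q)}, & Y&=\sum b_Q1_Q,\\
Z&=\sum b_Q\,y_Q^{s-1}1_{A(Q)}, & W&=\sum b_Q\,y_Q^{s-1}1_Q .
\end{align*}
Then $0<y_Q\le Y$ on $Q$, and the hypothesis gives $\int Z\le\delta\int W$.
For $0=t_0<t_1<\dots<t_r$, comparison with the integral of $st^{s-1}$ shows
that
\begin{equation}\label{eq:riem}
s\sum_{k=1}^r(t_k-t_{k-1})\,t_k^{s-1}\
\begin{cases}\ \ge t_r^s&\text{if } s\ge1,\\[2pt]
\ \le t_r^s&\text{if } s\le1.\end{cases}
\end{equation}

\emph{The case $q\ge2$.} Fix $x$, and list the cubes with $x\in A(Q)$ as
$Q_1\supset\dots\supset Q_r$. Put $t_k=b_{Q_1}+\dots+b_{Q_k}$. Then
$t_k\le y_{Q_k}$ and $t_r=X(x)$, so \eqref{eq:riem} gives $X^s\le sZ$. Since
$y_Q\le Y$ on $Q$, we also have $W\le Y^s$. Hence
\[
\int X^s\le s\int Z\le s\,\delta\int Y^s .
\]

\emph{The case $q<2$.} Fix $x$, list all cubes of $\cB$ that contain $x$ as
$Q_1\supset\dots\supset Q_r$, and define $t_k$ as before. Now $t_k=y_{Q_k}$ and
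$t_r=Y(x)$, so \eqref{eq:riem} gives $sW\le Y^s$. Since $y_Q\le Y$ on $Q$, we
also have $X\le Y^{1-s}Z$. By H\"older's inequality,
\[
\int X^s\le\Big(\int Y^s\Big)^{1-s}\Big(\int Z\Big)^{s}
\le\Big(\frac\delta s\Big)^{s}\int Y^s .
\]

Taking $q$-th roots produces the factor $\delta^{1/q}$ in the first case and
$\delta^{1/2}$ in the second.
\end{proof}

\section{The Proof of Theorem~\ref{pieces}}\label{proofpieces}

We estimate the transposed operators on $L^q$. Let $g\in L^q$ and
$a_Q=\la g,h_Q\ra|Q|^{-1}$. Then
\[
T_\ell^*g=\sum_{Q\in\cB}a_Q\vp_{Q,\ell},\qquad
U_\ell^*g=\sum_{Q\in\cB}a_Q\psi_{Q,\ell}.
\]

\paragraph{Reduction to one variable.}
Freeze $(x_2,x')$. By \eqref{eq:def}, $\vp_{Q,\ell}$ is then a multiple of
$h_I(x_1)$, and it vanishes unless $(x_2,x')\in J\times Q'$. A cube with this
property is determined by $I$. So $T_\ell^*g$ is a finite Haar series in $x_1$
to which different cubes contribute different Haar functions. Its square
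function in $x_1$ is therefore $(\sum|a_Q\vp_{Q,\ell}|^2)^{1/2}$.

Next freeze $(x_1,x')$. Then $\psi_{Q,\ell}$ is a combination of the disjointly
supported functions $h_K(x_2)$, $K\in\cU_\ell(J)$, and it vanishes unless
$(x_1,x')\in I\times Q'$. A cube with this property is determined by any one of
its intervals $K$, because $J$ is the dyadic interval of length $2^\ell|K|$
that contains $K$. So $U_\ell^*g$ is a finite Haar series in $x_2$ with square
function $(\sum|a_Q\psi_{Q,\ell}|^2)^{1/2}$.

\paragraph{The norm estimate.}
Both $|\vp_{Q,\ell}|$ and $|\psi_{Q,\ell}|$ are bounded by the indicator
function of
\[
A(Q)=I\times\Big(\bigcup_{K\in\cU_\ell(J)}K\Big)\times Q'\subseteq Q,
\qquad\text{and}\qquad |A(Q)|\le4\cdot2^{-\ell}|Q| .
\]
Apply \eqref{eq:paley} on each line, raise it to the power $q$, and integrate
over the frozen variables. Then use Proposition~\ref{thin} with
$\delta=4\cdot2^{-\ell}$, and finally \eqref{eq:paley} on $\bR^n$. This gives
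\begin{align*}
\|T_\ell^*g\|_q+\|U_\ell^*g\|_q
&\le C\Big\|\Big(\sum_{Q\in\cB}|a_Q|^21_{A(Q)}\Big)^{1/2}\Big\|_q\\
&\le C\,2^{-\theta\ell}\|\bS(g)\|_q
\le C\,2^{-\theta\ell}\|g\|_q .
\end{align*}
Theorem~\ref{pieces} follows by duality, and the proof of Theorem~\ref{main} is
complete. \qed

\section{Sharpness of the exponents in Theorem~\ref{main}}\label{sharp}

Nothing above depends on this section. Our test functions are modelled on those
of \cite[Section~7]{LMM}: they live on thin strips, on one scale if $p\le2$ and
on many scales if $p\ge2$. Exact independence and a choice of signs take the
place of the BMO and almost orthogonality estimates used there.

\begin{theor}[\cite{LMM}]
Let $n\ge2$, $\ve_{i_0}=1$ and $\eta>0$. Then
\begin{equation}\label{eq:sharp}
\sup_{0\ne u\in L^p}\
\frac{\|P^{(\ve)}u\|_p}
{\|u\|_p^{1-\theta-\eta}\,\|R_{i_0}u\|_p^{\theta+\eta}}=\infty .
\end{equation}
\end{theor}

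We may take $i_0=1$. Since $R_1$ is bounded, we may also decrease $\eta$ so
that $\theta+\eta\le1$. Write $P=P^{(\ve)}$ and $\Omega=[0,1)^n$.

\paragraph{The building blocks.}
Let $\delta=2^{-m}$ with an integer $m\ge1$. Let $\rho$ be the $1$-periodic
extension of $h_{[0,1)}$, and put
\[
b(t)=\max\{0,\ \delta-\dist(t,2\bZ+1)\},\qquad
G(x)=\sin(2\pi x_1)\,b(x_2)\prod_{i\ge3}\rho(x_i)^{\ve_i}.
\]
For $k\ge1$ let $j_k=k(m+1)$ and
\[
F_k(x)=2^{-j_k}G(2^{j_k}x)\,1_\Omega(x),\qquad
E_k=\{x\in\Omega:\ b(2^{j_k}x_2)>0\}.
\]
The function $G(2^{j_k}x)$ vanishes when $x_1$ or $x_2$ equals $0$ or $1$.
Hence $F_k$ is Lipschitz in $(x_1,x_2)$, and almost everywhere
\begin{equation}\label{eq:der}
|\partial_2F_k|\le1_{E_k},\qquad |\partial_1F_k|\le2\pi\delta\,1_{E_k}.
\end{equation}
For an integer $1\le N\le1/\delta$ and signs $\sigma_k=\pm1$ we set
\[
F=\sum_{k=1}^N\sigma_kF_k,\qquad u=\partial_2F .
\]

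\paragraph{Upper estimates for $u$ and $R_1u$.}
Up to a null set, $E_k$ is the subset of $\Omega$ on which the binary digits of
$x_2$ in the places $j_k,\dots,j_k+m$ read $01\dots1$ or $10\dots0$. These
blocks of digits are disjoint, so the $E_k$ are independent events in $\Omega$,
each of measure $\delta$. For $\nu=\sum_{k\le N}1_{E_k}$ it follows that
\[
\int\nu^p\le C\int_\Omega(e^\nu-1)
=C\big((1+(e-1)\delta)^N-1\big)\le CN\delta .
\]
Since $R_1u=R_2\partial_1F$, the bounds \eqref{eq:der} give
$\|u\|_p\le C(N\delta)^{1/p}$ and $\|R_1u\|_p\le C\delta(N\delta)^{1/p}$. Thus
\begin{equation}\label{eq:upper}
\|u\|_p^{1-\theta-\eta}\,\|R_1u\|_p^{\theta+\eta}
\le C\,\delta^{\theta+\eta}(N\delta)^{1/p}.
\end{equation}

\paragraph{Lower estimates for $Pu$.}
Between two consecutive integers, $b'$ vanishes except on one end piece of
length $\delta\le1/2$, where it is constant and equal to $\pm1$. Therefore each
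dyadic cube $Q\subseteq\Omega$ of side length $2^{-j_k}$ satisfies
$|\la\partial_2F_k,h_Q^{(\ve)}\ra|=\frac2\pi\delta|Q|$, and so
\begin{equation}\label{eq:lower}
\bS(P\partial_2F_k)\ge\tfrac2\pi\,\delta\,1_\Omega .
\end{equation}

If $p\le2$, take $N=1$. Then $\|Pu\|_p\ge c\delta$ by \eqref{eq:lower} and
\eqref{eq:paley}, while the right side of \eqref{eq:upper} is
$C\delta^{1+\eta}$.

If $p\ge2$, take $N=1/\delta$. The average of $\|Pu\|_2^2$ over all choices of
signs equals $\sum_{k\le N}\|P\partial_2F_k\|_2^2$, which by \eqref{eq:lower} is
at least $cN\delta^2=c\delta$. Fix signs with $\|Pu\|_2^2\ge c\delta$. The
function $u$ has mean zero and vanishes outside $\Omega$, so $Pu$ vanishes
outside $\Omega$ as well. Hence $\|Pu\|_p\ge\|Pu\|_2\ge c\delta^{1/2}$, while
the right side of \eqref{eq:upper} is $C\delta^{1/2+\eta}$.

In both cases the quotient in \eqref{eq:sharp} is at least $c\delta^{-\eta}$.
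Let $m\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Bu} D.~L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{Fa} G.~Faber.
\"Uber die Orthogonalfunktionen des Herrn Haar.
\emph{Jahresber. Deutsch. Math.-Verein.} 19 (1910), 104--112.

\bibitem{Ga} A.~M. Garsia.
\emph{Martingale Inequalities: Seminar Notes on Recent Progress.}
W.~A. Benjamin, 1973.

\bibitem{HKL} T.~L.~J. Harris, B.~Kirchheim and C.-C. Lin.
Two-by-two upper triangular matrices and Morrey's conjecture.
\emph{Calc. Var. Partial Differential Equations} 57 (2018), no.~3.
arXiv:1708.07849.

\bibitem{Le} R.~Lechner.
An interpolatory estimate for the UMD-valued directional Haar projection.
\emph{Dissertationes Math.} 503 (2014). arXiv:0902.3597.

\bibitem{LMM} J.~Lee, P.~F.~X. M\"uller and S.~M\"uller.
Compensated compactness, separately convex functions and interpolatory
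estimates between Riesz transforms and Haar projections.
\emph{Comm. Partial Differential Equations} 36 (2011), 547--601.
Section numbers refer to arXiv:0902.2102.

\bibitem{MM} P.~F.~X. M\"uller and S.~M\"uller.
Interpolatory estimates, Riesz transforms and wavelet projections.
\emph{Rev. Mat. Iberoam.} 32 (2016), 1137--1162.

\bibitem{Mu} S.~M\"uller.
Rank-one convexity implies quasiconvexity on diagonal matrices.
\emph{Internat. Math. Res. Notices} 1999, no.~20, 1087--1095.

\bibitem{Pa} R.~E.~A.~C. Paley.
A remarkable series of orthogonal functions (I).
\emph{Proc. London Math. Soc.} (2) 34 (1932), 241--264.

\bibitem{St} E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions.}
Princeton University Press, 1970.

\bibitem{Ta} L.~Tartar.
Some remarks on separately convex functions.
In \emph{Microstructure and Phase Transition}, IMA Vol. Math. Appl. 54,
Springer, 1993, 191--204.

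\end{thebibliography}

\noindent{\bf AMS Subject classification:} 42B20, 42C40, 49J45.

\end{document}
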